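\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}

\title{Fehm's counterexamples on the Northcott property\\ by elementary congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fehm constructed a Galois extension of $\Q$ that is pseudo-algebraically closed and has the Northcott property.
The known proofs rely on Hilbert's irreducibility theorem and on the stability theorem for fields.
We replace both by congruence conditions at three primes.
We also obtain his other two counterexamples by elementary congruences, one of them in a stronger form.
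\end{abstract}

\section{Introduction}

\noindent
Let $h$ be the absolute logarithmic Weil height on $\Qbar$.
By Northcott's theorem \cite[Theorem 1.6.8]{BG}, only finitely many algebraic numbers have height and degree below given bounds.
Following Bombieri and Zannier \cite{BZ}, a field $K\subseteq\Qbar$ has the {\bf Northcott property (N)}
if each of its subsets of bounded height is finite,
and the weaker {\bf Bogomolov property (B)} if the nonzero heights of its elements are bounded away from $0$.
Fehm \cite{Fehm} answered three questions about these properties by counterexamples.
This note gives simpler proofs of his results.

The first question, raised by Pottmeyer \cite{Pot16}, was whether (N) for a field forces (B) for its Galois closure.
We prove the following strengthening of Fehm's negative answer.
It implies his statement because $h(2^{1/k})=\frac1k\log2$, so that $\Qbar$ fails (B).

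\begin{Proposition}\label{prop1}
Some field $K\subseteq\Qbar$ with (N) has Galois closure $\Qbar$ over $\Q$.
\end{Proposition}

A field is {\bf pseudo-algebraically closed} if all geometrically irreducible varieties over it have rational points.
Pottmeyer \cite{Pot16} showed that this is compatible with (B), which settled a question from \cite{ADZ}.
Fehm's second example, our main concern here, goes further:

\begin{Proposition}\label{prop2}
Some Galois extension of $\Q$ is pseudo-algebraically closed and satisfies (N).
\end{Proposition}

The third example answers a question from \cite{Pot15} on the relation between (N) and the Narkiewicz property (R):

\begin{Proposition}\label{prop3}
Some Galois extension of $\Q$ in which infinitely many primes split totally fails (N).
\end{Proposition}

The original proof of Proposition \ref{prop2} combines Widmer's discriminant criterion \cite{Widmer},
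Legrand's version of Hilbert's irreducibility theorem with prescribed ramification \cite{Legrand},
and the stability theorem \cite[Theorem 18.9.3]{FJ}, by which every geometrically irreducible curve is dominated by one that is a Galois cover of $\mathbb{P}^1$.
The closest work to ours is that of Checcoli and Fehm \cite[Section 4]{CF}.
They showed that Northcott's theorem can replace Widmer's criterion, and that the usual form of Hilbert's theorem then suffices.
(They do not ask for a Galois extension, but their argument is easily adapted to give one.)
We keep their way of obtaining (N) and recall it in Section \ref{sec:crit}.

Their proof still quotes Hilbert's theorem and the stability theorem, and the point of this note is that neither is needed.
We intersect a given plane curve with a second one, chosen by the Chinese remainder theorem,
and read off from three primes that the intersection has the full symmetric group as its Galois group.
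This carries over to curves the classical construction of polynomials with group $S_n$ by factorization at three primes, cf.~\cite{vdW}.
Beyond basic algebra, the proof uses only Northcott's theorem, Hensel's lemma, Weierstrass preparation over $\Z_p$,
and the standard reduction to plane curves that both earlier proofs also use.
For Propositions \ref{prop1} and \ref{prop3} we need neither Widmer's criterion,
nor the Chebotarev density theorem, nor the height bound that Fehm quotes from \cite{BZ}.

\section{Two standard lemmas}\label{sec:crit}

\noindent
Call a family of number fields {\bf flexible} if its members all have the same degree and,
for every number field $L$, some member is linearly disjoint from $L$ over $\Q$.
The first lemma is the argument of \cite[Lemma 7 and Proposition 8]{CF}.

\begin{Lemma}\label{lem:N}
Given flexible families $\mathcal{F}_1,\mathcal{F}_2,\dots$, there are $N_i\in\mathcal{F}_i$ whose compositum has (N).
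\end{Lemma}

\begin{proof}
Let $n_i$ be the degree of the fields in $\mathcal{F}_i$, and put $K_0=\Q$.
Given $K_{i-1}$, adjoin to it all algebraic numbers of height less than $i$ and degree at most $n_i[K_{i-1}:\Q]$.
By Northcott's theorem the result is a number field $L$.
Choose $N_i\in\mathcal{F}_i$ linearly disjoint from $L$ and put $K_i=K_{i-1}N_i$. Then
$$
 n_i=[LK_i:L]\leq[K_i:K_i\cap L]\leq[K_i:K_{i-1}]\leq n_i,
$$
so $K_i\cap L=K_{i-1}$. Hence every element of $K_i\setminus K_{i-1}$ has height at least $i$.
The elements of $\bigcup_jK_j$ of height less than $i$ therefore lie in $K_{i-1}$, and so are finite in number.
\end{proof}

The second lemma, essentially due to Schur, supplies our primes.

\begin{Lemma}\label{lem:p}
A finitely generated subring $A$ of $\Qbar$ embeds into $\Z_p$ for infinitely many primes $p$.
\end{Lemma}

\begin{proof}
We have $A\subseteq\Z[\theta,1/c]$ for an algebraic integer $\theta\neq0$, with minimal polynomial $\mu$,
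and a nonzero multiple $c$ of the discriminant of $\mu$.
Since $\mu(k!\,\mu(0))/\mu(0)\equiv1\pmod{k!}$ for all $k$, infinitely many primes $p$ divide some value of $\mu$ on $\Z$.
If moreover $p\nmid c$, Hensel's lemma gives a root of $\mu$ in $\Z_p$, and we map $\theta$ to it.
\end{proof}

We write $v$ for the valuation on $\overline{\Q}_p$ with $v(p)=1$.

\section{Proof of Proposition \ref{prop1}}

\noindent
Let $\theta$ be an algebraic number with conjugates $\theta=\theta_1,\dots,\theta_r$.
By Lemma \ref{lem:N} and the countability of $\Qbar$, it is enough to show that
the fields of degree $2^r$ whose Galois closure contains $\theta$ form a flexible family.

Let $L$ be a number field. We may enlarge it so that it is Galois over $\Q$ and contains $\theta$.
Lemma \ref{lem:p} gives an embedding $L\subseteq\Q_p$ under which the $\theta_j$ are integral and distinct modulo $p$.
Take $t\in\Z$ with $t\equiv\theta_1+p\pmod{p^2}$. Then $v(t-\theta_1)=1$, and $v(t-\theta_k)=0$ for $k>1$.
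Conjugating by ${\rm Gal}(L/\Q)$ gives $\Z$-valued valuations $v_1,\dots,v_r$ of $L$ with $v_j(t-\theta_k)=\delta_{jk}$,
so the $t-\theta_j$ are independent modulo squares in $L$.
Thus $\gamma=\sum_j\sqrt{t-\theta_j}$ has the $2^r$ distinct conjugates $\sum_j\pm\sqrt{t-\theta_j}$ over $L$,
and every conjugate of $\gamma$ over $\Q$ is among them.
So $\Q(\gamma)$ has degree $2^r$ and is linearly disjoint from $L$.
Its Galois closure contains the difference $2\sqrt{t-\theta}$ of two conjugates, and therefore contains $\theta$.

\section{Proof of Proposition \ref{prop2}}

\noindent
An algebraic extension $K$ of $\Q$ is pseudo-algebraically closed
as soon as every absolutely irreducible $f\in\Q[X,Y]$ has a zero in $K^2$, by \cite[Theorem 11.2.3]{FJ}.
There are countably many such $f$, and a compositum of Galois extensions is Galois.
So the proposition follows from Lemma \ref{lem:N} and the next statement.

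\begin{Lemma}\label{lem:main}
Let $f\in\Q[X,Y]$ be absolutely irreducible.
For some $n$, the Galois extensions $N/\Q$ of degree $n!$ such that $f$ has a zero in $N^2$ form a flexible family.
\end{Lemma}

The statement itself is a known consequence of the Hilbert and stability theorems (see \cite{Kadets} for related results).
Here is a direct proof.

\begin{proof}
Let $d$ be the total degree of $f$. If $d=1$, take $N=\Q$. Assume from now on that $d\geq2$.
After an affine change of coordinates over $\Q$ and a scaling, $f$ is monic of degree $d$ in $Y$ and $f(0,Y)$ is separable.
Fix $\eta\in\Qbar[[X]]$ with $f(X,\eta)=0$.
The {\em order} of a polynomial $u(X,Y)$ will mean the order of vanishing of $u(X,\eta)$ at $X=0$.

Let $R_u(X)$ be the resultant of $f$ and $u$ with respect to $Y$,
that is, the determinant of multiplication by $u$ modulo $f$ in the basis $1,Y,\dots,Y^{d-1}$.
Its roots are the first coordinates of the common zeros of $f$ and $u$.
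The $(i,j)$ entry of the matrix has degree at most $\deg u+j-i$, so $\deg R_u\leq d\deg u$.

\medskip\noindent
{\em Step 1: Three auxiliary polynomials.}
By linear algebra, some nonzero $\Qbar$-linear combination $w$ of the $d^3$ monomials $X^iY^j$ with $i<d^2$, $j<d$ has order $e\geq d^3-1$.
This order is finite, because $\eta$ has degree $d$ over $\Qbar(X)$.
The degree $s$ of $w$ satisfies
$$
 0<(d-1)s\leq(d-1)(d^2+d-2)=d^3-3d+2<e.
$$
For a prime $q=ae+b$ with $0\leq b<e$, the polynomial
$$
 u_1=w^aX^b
$$
has order $q$ and degree $m=as+b$.
As $q$ grows, $m/q$ tends to $s/e<1/(d-1)$.
So we can fix $q$ with $m\geq3$ and $q>(d-1)m$. Put $n=dm$. Then
\begin{equation}\label{eq:q}
 q>n-m\geq n/2.
\end{equation}

Next let $g_t=\eta(0)+\eta'(0)X+tX^2+X^m$, with $t$ a variable.
Since $f(X,Y)$ is the product of $Y-\eta$ and a factor that does not vanish at $(0,\eta(0))$, we have
$$
 f(X,g_t)=X^2\,\Phi(X,t),
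$$
where $\Phi(0,t)$ is a nonzero multiple of $t-\eta''(0)/2$, and $\Phi$ is monic of degree $n-2$ in $X$.
The substitution $Y\mapsto g_t$ is an isomorphism $\Qbar[X^{\pm1},Y]\to\Qbar[X^{\pm1},t]$, and $X\nmid\Phi$.
So $\Phi$ is irreducible in $\Qbar[X,t]$, and its discriminant with respect to $X$ is a nonzero polynomial in $t$.
We can therefore fix a value $t\in\Q$ for which $\phi=\Phi(X,t)$ has $n-2$ distinct nonzero roots. Then
$$
 u_2=g_t-Y
$$
has order $2$ and degree $m$, and $R_{u_2}=X^2\phi$.

Finally let $u_3=X^m$, so that $R_{u_3}=X^n$.

\medskip\noindent
{\em Step 2: Three primes.}
Now let a number field $L$ be given.
The coefficients of $\eta$ lie in the ring generated by those of $f$, by $\eta(0)$ and by $1/f_Y(0,\eta(0))$.
So Lemma \ref{lem:p} gives distinct primes $p_1,p_2,p_3$, and embeddings into each $\Q_{p_i}$ of a number field containing $L$, such that
\begin{itemize}
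\item the coefficients of $f$, $\eta$, $u_1$ and $u_2$ lie in $\Z_{p_i}$,
\item the first nonzero coefficients of $u_1(X,\eta)$ and $u_2(X,\eta)$ lie in $\Z_{p_i}^\times$, and
\item the roots of $\phi$ and their nonzero differences lie in $\Z_{p_i}^\times$.
\end{itemize}
By the Chinese remainder theorem there is $u\in\Z[X,Y]$ of degree at most $m$ with
\begin{equation}\label{eq:u}
 u\equiv u_i+p_i\pmod{p_i^2}\qquad\text{for }i=1,2,3.
\end{equation}
Put $R=R_u\in\Q[X]$. Then $R\equiv R_{u_i}\pmod{p_i}$ for each $i$, and in particular $R$ has degree exactly $n$.
Let $G$ be the Galois group of $R$ over $L$.
As $L\subseteq\Q_{p_i}$, it contains the Galois group of $R$ over each $\Q_{p_i}$.

\medskip\noindent
{\em Step 3: The group $G$ is $S_n$.}
By (\ref{eq:u}), the series $u(X,\eta)\in\Z_{p_1}[[X]]$ has constant term of valuation $1$, and its first unit coefficient is that of $X^q$.
By Weierstrass preparation, it is a unit times an Eisenstein polynomial of degree $q$.
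Each root $\alpha$ of this polynomial gives a common zero $(\alpha,\eta(\alpha))$ of $f$ and $u$, so is a root of $R$.
Hence {\em $q$ divides $|G|$}.

In the same way, $R$ has an irreducible quadratic factor over $\Q_{p_2}$.
Since $R\equiv X^2\phi\pmod{p_2}$, Hensel's lemma also gives $n-2$ distinct roots of $R$ in $\Z_{p_2}$.
Hence {\em $R$ has $n$ distinct roots and $G$ contains a transposition}.

Since $R\equiv X^n\pmod{p_3}$, every root $\alpha$ of $R$ in $\overline{\Q}_{p_3}$ is integral.
A corresponding common zero $(\alpha,\beta)$ is then integral too, because $f$ is monic in $Y$.
So $0=u(\alpha,\beta)\equiv\alpha^m+p_3\pmod{p_3^2}$, which gives $v(\alpha)=1/m$.
Thus $m$ divides the degree of every irreducible factor of $R$ over $\Q_{p_3}$.
Hence {\em $m$ divides the size of every orbit of $G$}.

An element of order $q$ shows that some orbit has size at least $q>n-m$, so $G$ is transitive.
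We finish with a well-known argument, cf.~\cite{Gallagher}.
Call two roots equivalent if they are equal or their transposition lies in $G$.
This is a $G$-invariant equivalence relation, with $k$ classes of the same size $l\geq2$, so $|G|$ divides $k!\,(l!)^k$.
By (\ref{eq:q}) we have $k\leq n/2<q$, so $l\geq q>n/2$.
Therefore $k=1$ and $G=S_n$.

\medskip\noindent
{\em Step 4: The point.}
Let $N$ be the splitting field of $R$ over $\Q$.
Then $n!=[LN:L]\leq[N:\Q]\leq n!$, so $N$ has degree $n!$ and is linearly disjoint from $L$.
Let $\alpha\in N$ be a root of $R$.
As the root is simple, the matrix that defines $R$ has corank one at $X=\alpha$.
Its cokernel is $N[Y]/(f(\alpha,Y),u(\alpha,Y))$, so $f(\alpha,Y)$ has a linear factor over $N$.
Thus $f$ has a zero in $N^2$.
\end{proof}

\section{Proof of Proposition \ref{prop3}}

\noindent
We follow Fehm's diagonal construction, but prove directly the crude form of \cite[Example 2]{BZ} that it needs.
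The idea of reducing a split polynomial modulo high prime powers is taken from that example.
An algebraic number is {\em totally $p$-adic} if its minimal polynomial splits over $\Q_p$.

Let $S$ be a nonempty finite set of primes with $\sum_{p\in S}\frac{\log p}{p-1}<1$.
We claim that infinitely many numbers of height less than $4$ are totally $p$-adic for all $p\in S$.
For $k\geq2$ put
$$
 g=\prod_{j=1}^k(X-j),\qquad c_p=\Big\lceil\frac{k}{p-1}\Big\rceil,\qquad M=\prod_{p\in S}p^{2c_p},
$$
and let $F$ be the monic polynomial with $F\equiv g\pmod M$ and integer coefficients in $[0,M)$.
Let $p\in S$ and $1\leq j\leq k$.
Since $g'(j)$ divides $(k-1)!$, we have $v(F'(j))=v(g'(j))<c_p$, whereas $v(F(j))\geq2c_p$.
Hensel's lemma gives a root $\alpha_j\in\Z_p$ of $F$ with $v(\alpha_j-j)>c_p$.
These roots are distinct, because $v(j-j')\leq v(g'(j))<c_p$ for $j'\neq j$.
So $F$ has $k$ distinct roots, all totally $p$-adic for every $p\in S$.
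The sum of their heights is the logarithm of the Mahler measure of $F$,
which is at most $\log((k+1)M)$, see \cite[\S1.6]{BG}.
For large $k$ this is less than $2k$, so more than $k/2$ roots have height less than $4$. The claim follows.

Now choose distinct primes $p_1,p_2,\dots$ and distinct numbers $x_1,x_2,\dots$ in turn.
By Lemma \ref{lem:p}, we can take $p_i$ with $\frac{\log p_i}{p_i-1}<2^{-i}$ such that $x_1,\dots,x_{i-1}$ are totally $p_i$-adic.
By the claim, we can then take $x_i$ of height less than $4$ and totally $p_j$-adic for all $j\leq i$.
Every $p_i$ splits totally in the Galois closure of $\Q(x_1,x_2,\dots)$, and this field fails (N).

\end{document}
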